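\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dfn}{\stackrel{\Delta}{=}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Peo}{\bar{\mathrm{P}}_{\mathrm{e,o}}}
\newcommand{\Peu}{\bar{\mathrm{P}}_{\mathrm{e,u}}}

\begin{document}
\title{A Short Proof of Universality for Decoding with a Noisy Codebook}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit a theorem of Merhav (2016) on decoding from noisy copies of randomly drawn codewords, where the codeword source and both channels are hidden Markov models. The theorem states that a decoder based on Lempel--Ziv (LZ) parsing attains the average error probability of the maximum likelihood (ML) decoder within a factor of $\exp\{O(n\log\log n/\log n)\}$, $n$ being the block length. We give a short, self--contained proof. Its main step bounds the contribution of each single codeword to the error probability of the LZ decoder by the \emph{total} ML error probability for the given channel output, times the Kraft weight of that codeword and a sub--exponential factor. Kraft's inequality then sums these bounds. No likelihoods are compared, so the auxiliary threshold decoder of the original proof and its supporting estimates are not needed. The positivity assumption of the original theorem also disappears.
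\end{abstract}

\section{Introduction}

A universal decoder aims at the performance of the maximum likelihood (ML) decoder without knowing the channel. For discrete memoryless channels, the maximum mutual information decoder of Goppa \cite{Goppa75} does this in the sense of the random coding exponent, as shown by Csisz\'ar and K\"orner \cite{CK11}. Ziv \cite{Ziv85} obtained the analogous result for finite--state (FS) channels with deterministic state transitions, using a metric derived from Lempel--Ziv (LZ) parsing \cite{ZL78}. He observed that suitable permutations of the phrases of a codeword preserve its likelihood, and so supply many competitors that confuse even the ML decoder.

When the state transitions are random, these permutations no longer preserve the likelihood exactly, and all the competitors may be slightly less likely than the transmitted codeword. Lapidoth and Ziv \cite{LaZ98} overcame this by introducing a threshold decoder, which fails whenever a competitor comes close, and by proving that it is nearly as good as the ML decoder. General constructions of universal decoders were developed in \cite{FL98}, \cite{Merhav13}, \cite{EF14} and \cite{EF26}. The framework of \cite{Merhav13} gives a short route to Ziv's theorem, but it relies on classes of exactly equal likelihood. The recent work \cite{EF26} also covers deterministic states, and refers to \cite{LaZ98} for hidden ones.

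Motivated by biometric identification \cite{WKGL03}, Merhav \cite{Merhav16} studied a decoder that holds only a noisy copy of each codeword, with hidden Markov models for the source and for both channels. The stored codewords are then non--uniformly distributed, and the channel from a stored codeword to the output need not be an FS channel. He proved that Ziv's metric is universal here once the log--probability of the stored codeword is added to it. His proof, the only one we know of, extends the threshold argument of \cite{LaZ98} and assumes that certain transition probabilities are positive.

This paper gives a simpler proof of that theorem, without the positivity assumption. We do not try to show that the permuted sequences defeat the transmitted codeword. We use the fact that they defeat \emph{one another}: each of them may itself be the stored codeword of the transmitted message, and in whatever order a decoder ranks them, the $j$--th one loses to its $j-1$ predecessors. This gives a lower bound on the ML error probability directly.

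Section 2 fixes the notation and the model. Section 3 states the theorem and compares the two proofs. Section 4 contains the proof, apart from two elementary counting lemmas, which are proved in the appendix.

\section{Notation Conventions, Problem Formulation and Assumptions}

\subsection{Notation Conventions}

We mostly keep the notation of \cite{Merhav16}. Bold letters stand for vectors, as in $\by=(y_1,\ldots,y_n)\in\calY^n$. For $\calE\subseteq\calY^n$, we write $|\calE|$ for its size and $P[\calE]=\sum_{\by\in\calE}P(\by)$ for its probability. Logarithms are natural, with $\log 0=-\infty$ and $e^{-\infty}=0$.

\subsection{Problem Formulation and Assumptions}

Let $\calX$, $\calY$ and $\calZ$ be finite alphabets. A source $G$ independently generates $M=e^{nR}\ge2$ codewords $\bx_1,\ldots,\bx_M\in\calX^n$. Each $\bx_m$ passes independently through a channel $V$, and the result $\by_m\in\calY^n$ is stored at the decoder. A message $m$ is drawn uniformly, and $\bx_m$ is sent over a channel $W$. The decoder must find $m$ from the output $\bz\in\calZ^n$ and from $\by_1,\ldots,\by_M$. The three systems have the form
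\begin{align*}
G(\bx)&=\sum_{\omega_1,\ldots,\omega_n}\prod_{i=1}^nG(x_i,\omega_i|\omega_{i-1}),\\
V(\by|\bx)&=\sum_{\theta_1,\ldots,\theta_n}\prod_{i=1}^nV(y_i,\theta_i|x_i,\theta_{i-1}),\\
W(\bz|\bx)&=\sum_{\sigma_1,\ldots,\sigma_n}\prod_{i=1}^nW(z_i,\sigma_i|x_i,\sigma_{i-1}),
\end{align*}
with finite state sets $\Omega$, $\Theta$ and $\Sigma$ and fixed initial states. Put
\[
A\dfn|\calY\times\calZ|,\qquad K\dfn|\Theta\times\Sigma\times\Omega|,
\]
and exclude the trivial case $A=1$.

The stored codeword of the transmitted message and the output have the joint law $P(\by,\bz)=\sum_{\bx}G(\bx)V(\by|\bx)W(\bz|\bx)$. The other stored codewords are independent of this pair and of each other, each with the marginal law $P(\by)$. Summing over $\bx$ one letter at a time gives
\begin{equation}
\label{hmm}
P(\by)=\sum_{s_1,\ldots,s_n}\prod_{i=1}^n\pi(y_i,s_i|s_{i-1}),\qquad
P(\by,\bz)=\sum_{t_1,\ldots,t_n}\prod_{i=1}^n\Pi(y_i,z_i,t_i|t_{i-1}).
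\end{equation}
Here the states $s=(\theta,\omega)$ and $t=(\theta,\sigma,\omega)$ take at most $K$ values each, and
\begin{align*}
\pi(y,s|s')&=\sum_xG(x,\omega|\omega')V(y,\theta|x,\theta'),\\
\Pi(y,z,t|t')&=\sum_xG(x,\omega|\omega')V(y,\theta|x,\theta')W(z,\sigma|x,\sigma').
\end{align*}
As in \cite{Merhav16}, the universal decoder knows the marginal $P(\by)$ but not $G$, $V$ or $W$. That paper also requires all the numbers $\pi(y,s|s')$ to be positive. We do not.

For each $\bz$, a decoder puts $\calY^n$ in a strict order, called its ranking, and selects the stored codeword that comes first. The ML decoder ranks by decreasing $P(\bz|\by)=P(\by,\bz)/P(\by)$, with ties and sequences of probability zero placed arbitrarily. The universal decoder ranks by increasing value of a metric $u(\by,\bz)$, again with ties placed arbitrarily. Let $\calE_{\rm o}(\by,\bz)$ consist of $\by$ and its predecessors in the ML ranking, and define $\calE_{\rm u}(\by,\bz)$ likewise for the universal ranking. An error is counted when one of the $M-1$ other stored codewords falls in the relevant set. The average error probabilities are therefore
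\begin{equation}
\label{pe}
\Peo=\sum_{\by,\bz}P(\by,\bz)f\big(P[\calE_{\rm o}(\by,\bz)]\big),\qquad
\Peu=\sum_{\by,\bz}P(\by,\bz)f\big(P[\calE_{\rm u}(\by,\bz)]\big),
\end{equation}
where $f(a)\dfn1-(1-a)^{M-1}$ for $0\le a\le1$. We set $f(a)=1$ for $a>1$. Then $f$ is non--decreasing and concave on $[0,\infty)$ with $f(0)=0$, so that (compare \cite[Lemma 1]{LaZ98})
\begin{equation}
\label{scale}
f(\lambda a)\le\lambda f(a)\qquad\text{for all }a\ge0,\ \lambda\ge1.
\end{equation}

\section{Main Result}

The incremental parsing \cite{ZL78} cuts the string $(y_1,z_1),\ldots,(y_n,z_n)$ into phrases from left to right. Each phrase is the shortest non--empty prefix of the remaining string that is not an earlier phrase. If there is no such prefix, the remaining string is the last phrase, and it repeats an earlier one. Let $c$ be the number of phrases, and let $\bar c_n\le n$ be the largest value of $c$ over all $(\by,\bz)$.

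Each phrase has a $\by$--part and a $\bz$--part. Let $\bz(1),\bz(2),\ldots$ be the distinct $\bz$--parts, and let $c_\ell$ be the number of phrases whose $\bz$--part is $\bz(\ell)$, so that $\sum_\ell c_\ell=c$. For instance, the parsing
\begin{align*}
\by&=0\,|\,1\,|\,1\,|\,0\,1\,|\,1\,0\\
\bz&=0\,|\,0\,|\,1\,|\,0\,1\,|\,0\,1
\end{align*}
has $c=5$ and $(c_1,c_2,c_3)=(2,1,2)$. Define\footnote{One may prefer not to count a repeated last phrase. This lowers $v$ by at most $\log(en)$, so Lemma \ref{perm} below stays true and Lemma \ref{kraft} holds with $enS_n$ in place of $S_n$. The proof uses $v$ only through these lemmas, so (\ref{rate}) holds under either convention.}
\begin{equation}
\label{metric}
v(\by,\bz)\dfn\sum_\ell c_\ell\log c_\ell,\qquad
u(\by,\bz)\dfn\log P(\by)+v(\by,\bz).
\end{equation}
The decoder of \cite{Merhav16} selects the message that minimizes $u(\by_m,\bz)$. Our bound is expressed in terms of
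\begin{equation}
\label{constants}
S_n\dfn\left(\frac{en}{\bar c_n}\right)^{\bar c_n}2^{A(\bar c_n+1)},\qquad
B_n\dfn2\,(eK^4)^{\bar c_n}.
\end{equation}

\begin{theorem}
For all $G$, $V$ and $W$ as in Subsection 2.2, and for all $n$ and $M$, the decoder with the metric (\ref{metric}) satisfies
\begin{equation}
\label{main}
\Peu\le2S_n^2B_n^4\cdot\Peo.
\end{equation}
Consequently, $\Peu\le e^{n\epsilon(n)}\Peo$ with
\begin{equation}
\label{rate}
\epsilon(n)=2\log|\calY\times\calZ|\cdot\frac{\log\log n}{\log n}+O\left(\frac1{\log n}\right),
\end{equation}
where the last term depends only on $n$, $A$ and $K$.
\end{theorem}

This contains Theorem 1 of \cite{Merhav16}, which asserts, under the positivity assumption, that $\epsilon(n)=O(\log\log n/\log n)$ with a leading term linear in $\log|\calY\times\calZ|$. There, the lower order terms depend on the smallest value of $\pi$. Here the bound is uniform over all transition probabilities.

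Several of our ingredients are known. Lemma \ref{kraft} below is a form of the Kraft inequality behind \cite[Lemma 2]{Ziv85}. We prove it by grouping sequences according to their dictionaries, in the spirit of Seroussi's universal types \cite{Seroussi06}. Its use in the upper bound (\ref{upper}) follows \cite{Merhav13} and \cite{Merhav16}. Lemma \ref{perm} is Ziv's phrase permutation argument, with hidden states fixed at the phrase boundaries as in \cite{LaZ98}, and with separate state sequences for $P(\by)$ and $P(\by,\bz)$ as in \cite{Merhav16}.

What is new is the passage from these facts to the theorem, in (\ref{lower}) and (\ref{sum}). In \cite{Merhav16}, this passage has three stages. First, positivity is used to prove an upper bound on $P(\by')$ for the permuted sequences $\by'$, because $P(\by')$ is the denominator of the likelihood. Next, these sequences are shown to confuse a threshold decoder. Finally, the threshold decoder is compared with the ML decoder, by rearranging a double sum and estimating a weighted harmonic series. All three stages are absent here. Since we never form the ratio $P(\by',\bz)/P(\by')$, lower bounds on its numerator and denominator suffice, and each of these comes from keeping one term of a sum.

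The one cost is that the Kraft sum enters twice rather than once. This accounts for the factor $2$ in (\ref{rate}), a numerical coefficient that the theorem of \cite{Merhav16} leaves unspecified.

\section{Proof of Theorem 1}

We compare both error probabilities with the sum of the terms $P(\by,\bz)f(e^{u(\by,\bz)})$. All that we need to know about the parsing and the model is in the next two lemmas, which are proved in the appendix.

\begin{lemma}
\label{kraft}
For every $\bz$, $\ \sum_{\by\in\calY^n}e^{-v(\by,\bz)}\le S_n$.
\end{lemma}

\begin{lemma}
\label{perm}
For every $(\by,\bz)$, there is a set $\calT\subseteq\calY^n$ with $|\calT|\ge e^{v(\by,\bz)}/B_n$ such that every $\by'\in\calT$ satisfies
\[
P(\by')\ge P(\by)/B_n\qquad\text{and}\qquad P(\by',\bz)\ge P(\by,\bz)/B_n.
\]
\end{lemma}

Fix $\bz$, and let $\Peo(\bz)$ and $\Peu(\bz)$ denote the two sums in (\ref{pe}), taken over $\by$ only.

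We start with the universal decoder. If $\by'\in\calE_{\rm u}(\by,\bz)$, then $u(\by',\bz)\le u(\by,\bz)$, that is, $P(\by')\le e^{u(\by,\bz)}e^{-v(\by',\bz)}$. Summing over $\by'$ and applying Lemma \ref{kraft}, we get $P[\calE_{\rm u}(\by,\bz)]\le S_ne^{u(\by,\bz)}$. By (\ref{scale}),
\begin{equation}
\label{upper}
\Peu(\bz)\le S_n\sum_{\by}P(\by,\bz)f\big(e^{u(\by,\bz)}\big).
\end{equation}

We turn to the ML decoder. Take any $\by$, let $\calT$ be its set from Lemma \ref{perm}, and list the members of $\calT$ as $\by[1],\ldots,\by[N]$ in the order of the ML ranking. The set $\calE_{\rm o}(\by[j],\bz)$ contains $\by[1],\ldots,\by[j]$, so its probability is at least $jP(\by)/B_n$. Keeping in $\Peo(\bz)$ only the terms of these $N$ sequences, we obtain
\begin{align}
\Peo(\bz)&\ge\frac{P(\by,\bz)}{B_n}\sum_{j=1}^Nf\left(\frac{jP(\by)}{B_n}\right)\nonumber\\
&\stackrel{\rm(a)}{\ge}\frac{P(\by,\bz)}{B_n}\cdot\frac N2\cdot f\left(\frac{NP(\by)}{B_n}\right)\nonumber\\
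&\stackrel{\rm(b)}{\ge}\frac{e^{v(\by,\bz)}}{2B_n^4}\cdot P(\by,\bz)f\big(e^{u(\by,\bz)}\big).
\label{lower}
\end{align}
Step (a) uses $f(ja)\ge(j/N)f(Na)$, which is (\ref{scale}), and $\sum_{j=1}^Nj/N\ge N/2$. Step (b) substitutes $N\ge e^{v(\by,\bz)}/B_n$ in both places, and then uses (\ref{scale}) in the form $f(e^u/B_n^2)\ge f(e^u)/B_n^2$.

Inequality (\ref{lower}) holds for every $\by$, and its left side does not depend on $\by$. We may therefore apply it to each term of (\ref{upper}) and use Lemma \ref{kraft} again:
\begin{equation}
\label{sum}
\Peu(\bz)\le2S_nB_n^4\,\Peo(\bz)\sum_{\by}e^{-v(\by,\bz)}\le2S_n^2B_n^4\,\Peo(\bz).
\end{equation}
Summation over $\bz$ proves (\ref{main}).

The rate (\ref{rate}) follows from the usual bound on the number of phrases. For any integer $k\ge1$, at most $n/k$ phrases have length $k$ or more. At most $1+A+\cdots+A^{k-1}\le A^k$ phrases are shorter, where the $1$ allows for a repeated last phrase. For large $n$, the choice $k=\lfloor\log_A(n/\log^2n)\rfloor$ gives
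\[
\frac{\bar c_n}{n}\le\frac{\log A}{\log n}\left[1+O\left(\frac{\log\log n}{\log n}\right)\right].
\]
Since $\gamma\log(e/\gamma)$ increases on $(0,1]$, we conclude from (\ref{constants}) that
\[
\frac1n\log\big(2S_n^2B_n^4\big)
=\frac{2\bar c_n}{n}\log\frac{en}{\bar c_n}+O\left(\frac{\bar c_n}{n}\right)
\le2\log A\cdot\frac{\log\log n}{\log n}+O\left(\frac1{\log n}\right).
\]
This proves Theorem 1. \hfill$\Box$

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\subsection*{A.1 Proof of Lemma \ref{kraft}}

Fix $\bz$. Put two sequences $\by$ in the same group if their joint parsings with $\bz$ have the same phrase boundaries and the same dictionary $\calD$, meaning the same set of phrases. The boundaries and $\bz$ determine the numbers $c_\ell$, so $v$ is constant on a group. Each of the $c_\ell$ phrases with $\bz$--part $\bz(\ell)$ is one of the at most $c_\ell$ words of $\calD$ with that $\bz$--part. Hence a group has at most $\prod_\ell c_\ell^{c_\ell}=e^v$ members, and it contributes at most $1$ to $\sum_{\by}e^{-v(\by,\bz)}$.

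It remains to count the groups. The number of boundary sets is at most $\sum_{j\le\bar c_n}\binom nj\le(en/\bar c_n)^{\bar c_n}$. A dictionary together with the empty word is closed under taking prefixes, so it is a rooted subtree of the $A$--ary tree with at most $\bar c_n+1$ nodes. It is determined by visiting its nodes in breadth--first order and recording at each node, in $A$ bits, which children are present. Padding this record with zeros shows that there are at most $2^{A(\bar c_n+1)}$ dictionaries. Thus there are at most $S_n$ groups. \hfill$\Box$

\subsection*{A.2 Proof of Lemma \ref{perm}}

Let $0=n_0<n_1<\cdots<n_c=n$ be the phrase boundaries of $(\by,\bz)$, and let $(\by^{(i)},\bz^{(i)})$ be the $i$--th phrase. Summing first over the states inside the phrases, we rewrite (\ref{hmm}) as
\begin{align}
P(\by)&=\sum_{s_{n_1},\ldots,s_{n_c}}\ \prod_{i=1}^c\pi\big(\by^{(i)},s_{n_i}\big|s_{n_{i-1}}\big),\label{exp1}\\
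P(\by,\bz)&=\sum_{t_{n_1},\ldots,t_{n_c}}\ \prod_{i=1}^c\Pi\big(\by^{(i)},\bz^{(i)},t_{n_i}\big|t_{n_{i-1}}\big).\label{exp2}
\end{align}
Each factor is the probability of emitting a given string and ending in a given state, conditioned on the starting state. It does not depend on the location of the string. The same expansions hold for any $\by'$ cut at these boundaries, whether or not they are the boundaries of its own parsing.

Each sum has at most $K^c\le B_n$ non--negative terms. Choose a largest term in each, with states $\{\tilde s_{n_i}\}$ and $\{\hat t_{n_i}\}$, respectively. These two terms are at least $P(\by)/B_n$ and $P(\by,\bz)/B_n$. Give the $i$--th phrase the label
\[
\big(\tilde s_{n_{i-1}},\ \tilde s_{n_i},\ \hat t_{n_{i-1}},\ \hat t_{n_i}\big),
\]
which takes at most $K^4$ values. Let $\calT$ consist of the sequences obtained from $\by$ by permuting the $\by$--parts among phrases that have the same $\bz$--part (hence the same length) and the same label. Such a permutation only reorders the factors of the two chosen terms. For $\by'\in\calT$, these terms therefore also occur in the expansions of $P(\by')$ and $P(\by',\bz)$, which proves both probability bounds.

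Let $c_{\ell\kappa}$ be the number of phrases with $\bz$--part $\bz(\ell)$ and label $\kappa$. There are $\prod_{\ell,\kappa}c_{\ell\kappa}!$ allowed permutations. At most one pair of phrases coincides, so each member of $\calT$ arises from at most two permutations. The multinomial theorem gives $c_\ell!/\prod_\kappa c_{\ell\kappa}!\le K^{4c_\ell}$, and we have $c_\ell!\ge(c_\ell/e)^{c_\ell}$. Hence
\[
|\calT|\ge\frac12\prod_{\ell,\kappa}c_{\ell\kappa}!
\ge\frac12\prod_\ell\left(\frac{c_\ell}{eK^4}\right)^{c_\ell}
=\frac{e^{v(\by,\bz)}}{2(eK^4)^c}\ge\frac{e^{v(\by,\bz)}}{B_n},
\]
as claimed. \hfill$\Box$

\end{document}
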